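# Learning with Restricted Boltzmann Machines beyond replica symmetry: the critical dataset size does not grow at low temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

A student Restricted Boltzmann Machine (RBM) can infer the weights of a teacher RBM once it has seen enough examples. In a replica symmetric analysis, Manzan and Tantari located the smallest sufficient dataset at a triple point of the phase diagram. In that approximation, a student colder than the triple point needs more data and otherwise falls into a spin glass phase.

We treat the problem rigorously, without a replica ansatz, for binary student weights and arbitrary Gaussian–binary priors on all other variables. Below the critical size no estimator learns. Above it, the spin glass phase is absent at every positive temperature below the paramagnetic line: the student aligns with the teacher or with an example. For binary hidden units we exclude the second option and obtain the whole learning region. Its low-temperature boundary is vertical, whereas replica symmetry overestimates the required data by a factor that tends to $\pi^2/4$.

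**Highlights**

- The triple-point load is the exact threshold for learning.
- Replica symmetry breaking removes the reentrant spin glass phase for every hidden prior in the family.
- The proof bounds from below the product of the susceptibilities of the two layers.

## 1. Introduction

An RBM couples a visible layer to a hidden layer through a set of weights. The *direct problem* asks what the machine generates for given weights. The *inverse problem* asks whether the weights can be inferred from samples. It is usually studied in a teacher-student setting, where one RBM produces the data and another samples its weights from a possibly mismatched posterior [1–5].

Manzan and Tantari [1] considered priors that interpolate between binary and Gaussian. Under the replica symmetric (RS) ansatz they found paramagnetic (P), spin glass (SG), signal retrieval (sR) and example retrieval (eR) phases. The first three meet at a triple point, whose load $\alpha_c$ depends only on the teacher. Below this point their sR boundary bends towards larger loads, so cooling can destroy learning. They expected corrections from replica symmetry breaking there, but did not compute them.

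Several rigorous results are close to this problem. Likelihood maximization, a different training rule, reaches the spectral threshold [6]. Generalized Hopfield models and bipartite models with a Mattis interaction are solved at high temperature [7, 8]. Free energy formulas are now available for non-convex spin glasses [9, 10], the Hopfield model [11] and the Ising perceptron [12]. These formulas do not locate the low-temperature learning boundary, which depends on the shape of their optimizers.

For the Sherrington–Kirkpatrick model, Toulouse [13] predicted a vertical ferromagnetic boundary. Lopatto [14] proved that its Parisi measure has no gaps. Pei [15], in a study of vertical and reentrant boundaries, excludes a gap at the origin through a convexity property of a response function. We follow this strategy. With two layers that convexity is insufficient, because one layer can compensate for the other, and we prove further inequalities that close the argument.

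Section 2 defines the model and states the result. Section 3 gives the free energy and its saddle point equations. Sections 4 and 5 treat the Bayes optimal and mismatched settings. The longer derivations are in the appendices.

## 2. The teacher-student framework

Let $P_\Omega$, $\Omega\in[0,1]$, be the law of $\sqrt\Omega\,g+\sqrt{1-\Omega}\,\sigma$, with $g$ standard Gaussian and $\sigma$ an independent uniform sign. Its log-Laplace transform satisfies

$$\frac{x^2}2-\frac{x^4}{12}\le\Lambda_\Omega(x):=\frac{\Omega x^2}{2}+\log\cosh(\sqrt{1-\Omega}\,x)\le \frac{x^2}2. \tag{1}$$

As in [1], each machine has one hidden unit. The teacher pattern $\hat\xi\in\mathbb R^N$ has i.i.d. entries of law $P_{\Omega_{\hat\xi}}$. The dataset $\mathcal S$ consists of $M$ independent examples, $M/N\to\alpha>0$, with law proportional to

$$P_{\Omega_s}^{\otimes N}(ds)\;\mathbb E_{\hat\tau}\exp\big(\sqrt{\hat\beta/N}\,\hat\tau\; s\cdot\hat\xi\big),\qquad \hat\tau\sim P_{\Omega_{\hat\tau}} .$$

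We assume $\hat\beta>0$ and $\hat\beta\Omega_{\hat\tau}<1$, so a single example has vanishing overlap with $\hat\xi$. On the exponentially rare event that this law is not normalizable, the data are arbitrary.

The student has weights $\xi\in\{\pm1\}^N$, hidden prior $P_{\Omega_\tau}$ and temperature $T=1/\beta\in(0,\infty)$. Its normalization $z(\xi)$ does not depend on $\xi$, so we take the posterior of [1] in the form

$$P(\xi|\mathcal S)\propto\mathbb E_\tau\exp\Big(\sqrt{\beta/N}\sum_{i,a}\xi_is_i^a\tau_a\Big),\qquad \tau\sim P_{\Omega_\tau}^{\otimes M}. \tag{2}$$

Write $Q(x,y)=x\cdot y/N$. For $\beta\Omega<1$, the tilted law $\pi_{\beta,\Omega}\propto e^{\beta\tau^2/2}P_\Omega$ is a symmetric mixture of two Gaussians, possibly degenerate. Its variance is

$$d(\beta,\Omega)=\frac{1-\beta\Omega^2}{(1-\beta\Omega)^2},$$

and its log-Laplace transform is at most $d\,x^2/2$. Put $\hat d=d(\hat\beta,\Omega_{\hat\tau})$ and

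$$\hat\lambda=\hat\beta\hat d,\qquad \lambda=\beta\, d(\beta,\Omega_\tau),\qquad \alpha_c=\hat\lambda^{-2},$$

with $\lambda=\infty$ if $\beta\Omega_\tau\ge1$. In [1] the P–sR line is $\alpha\lambda\hat\lambda=1$, and the triple point is $\alpha=\alpha_c$, $\lambda=\hat\lambda$.

**Theorem 1.** *Let $\Omega_{\hat\xi},\Omega_{\hat\tau},\Omega_s,\Omega_\tau\in[0,1]$. In (b)–(d), $\xi$ is a sample from (2).*

*(a) If $\alpha<\alpha_c$, every estimator $\xi(\mathcal S)$ with $|\xi|^2\le N$, randomized or not, has $\mathbb E\,Q(\hat\xi,\xi)^2\to0$.*

*(b) If $\alpha>\alpha_c$ and $\alpha\lambda\hat\lambda<1$, then $Q(\hat\xi,\xi)\to0$ in probability.*

*(c) If $\alpha>\alpha_c$ and $\alpha\lambda\hat\lambda>1$, there is $\varepsilon>0$ such that, with probability tending to one,*

$$|Q(\hat\xi,\xi)|>\varepsilon\qquad\text{or}\qquad\max_a|Q(s^a,\xi)|>\varepsilon .$$

*(d) If $\beta\Omega_\tau<1$, then $\max_a|Q(s^a,\xi)|\to0$ in probability.*

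For $T>\Omega_\tau$, and hence at all temperatures for binary hidden units, the learning threshold is therefore

$$\alpha_*(T)=\max\big\{\alpha_c,\ 1/(\lambda\hat\lambda)\big\}. \tag{3}$$

The main content of the theorem is (c) below the triple point.

We use the latent description of the data. Let $\Lambda=\Lambda_{\Omega_s}$. Given $\hat\xi$, draw independent $\hat\tau_a$ with law proportional to $P_{\Omega_{\hat\tau}}(d\tau)\exp\sum_i\Lambda(\sqrt{\hat\beta/N}\,\hat\xi_i\tau)$. Then draw independent $s_i^a$ with law

$$e^{\gamma_{ia}s-\Lambda(\gamma_{ia})}P_{\Omega_s}(ds),\qquad \gamma_{ia}=\sqrt{\hat\beta/N}\,\hat\xi_i\hat\tau_a .$$

For typical $\hat\xi$, (1) shows that the law of $\hat\tau_a$ is at most $(1+o(1))\,\pi_{\hat\beta+o(1),\Omega_{\hat\tau}}$. Hence there is an event $\mathcal E$, of probability tending to one, on which $|\hat\xi|^2/N\to1$, $|\hat\tau|^2/M\to\hat d$, and all entries of $\hat\xi,\hat\tau$ are at most $\log N$ in modulus. On $\mathcal E$ we have $\sum\gamma_{ia}^4=o(N)$. Also by (1),

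$$\mathbb E\big[e^{\sum c_{ia}s_i^a}\,\big|\,\hat\xi,\hat\tau\big]\le\exp\sum_{i,a}\big(\gamma_{ia}c_{ia}+c_{ia}^2/2+\gamma_{ia}^4/12\big). \tag{4}$$

## 3. Free energy and saddle point equations

For an $N\times M$ matrix $J$ and a set $\mathcal A$ of configurations, let

$$Z_J(\mathcal A)=\mathbb E_\xi\mathbb E_\tau\,1_{\mathcal A}\,e^{\sqrt{\beta/N}\,\xi^\top J\tau},$$

with $\xi$ uniform. We write $Z_J$ without a restriction and $Z_J^L$ for $\mathcal A=\{\|\tau\|_\infty\le L\}$. The matrix $G$ has i.i.d. standard Gaussian entries.

Let $\mathcal Q$ be the set of bounded, nondecreasing, right-continuous paths $r:[0,1)\to[0,\infty)$. The subset $\mathcal Q_1$ of paths bounded by one is compact in $L^1$. Given a path $r$, a horizon $t_*\ge\sup r$ and a terminal function $\phi$, put $\zeta(t)=|\{v:r(v)\le t\}|$ and solve

$$\Phi_t+\tfrac12(\Phi_{xx}+\zeta\Phi_x^2)=0,\qquad\Phi(t_*,\cdot)=\phi .$$

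Let $dX_t=\zeta\,\Phi_x(t,X_t)\,dt+dB_t$ with $X_0=0$. The *response* and the *susceptibility* are

$$\Gamma(t)=\mathbb E\,\Phi_x(t,X_t)^2,\qquad \chi=\Phi_{xx}(0,0).$$

**The weights.** Take $\phi=\log\cosh$, and denote the resulting quantities by $\Phi^\xi_r,\Gamma_\xi,\chi_\xi$. Set

$$\psi(r)=\frac{t_*}2-\Phi_r^\xi(0,0),\qquad\psi^*(q)=\sup_{r\in\mathcal Q}\Big\{\frac12\int qr-\psi(r)\Big\}.$$

The function $\psi$ is nonnegative and independent of $t_*$. It is convex on $\mathcal Q$ by [9, Proposition 2.2].

**The hidden units.** For $q\in\mathcal Q_1$, take the path $\beta q$, the horizon $\beta$ and $\phi=\Lambda_{\Omega_\tau}$. Denote the resulting quantities by $\Phi_q^\tau,\Gamma_\tau,\chi_\tau$. Let $D(t)=1-\Omega_\tau\int_t^\beta\zeta$, so that $D(0)=1-\beta\Omega_\tau(1-\int q)$. If $D(0)>0$, substitution gives

$$\Phi^\tau_q(t,x)=\frac{\Omega_\tau x^2}{2D(t)}+\Psi\Big(\int_0^t\frac{1-\Omega_\tau}{D^2},\ \frac{\sqrt{1-\Omega_\tau}\,x}{D(t)}\Big)+\int_t^\beta\frac{\Omega_\tau}{2D}. \tag{5}$$

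Here $\Psi\ge0$ solves the $\log\cosh$ problem with the time-changed $\zeta$. The last term at $t=0$ is at least $-\frac12\log D(0)$. If $D(0)\le0$, we set $\Phi^\tau_q(0,\cdot)=\infty$.

Let $\Phi_q^{\tau,L}$ be the solution for $\phi(x)=\log\mathbb E_\tau e^{x\tau}1_{|\tau|\le L}$. Then $\Phi_q^{\tau,L}(0,x)\uparrow\Phi^\tau_q(0,x)$ as $L\to\infty$. This follows by monotone convergence in the control representation of the solution [16, 17]. For $D(0)\le0$, use in addition its monotonicity in $\zeta$ and the logarithmic bound just given.

We need three properties. They are standard for $\log\cosh$ [16, 17], and carry over to the hidden layer through (5), locally uniformly in $D(0)>0$.

- **(P1)** $\Phi(t,\cdot)$ is even and strictly convex, with bounded derivatives of each order at least two. Moreover $\Phi_x$ is concave on $[0,\infty)$. Indeed, $y=\Phi_{xxx}$ solves $y_t+\frac12y_{xx}+\zeta\Phi_xy_x+3\zeta\Phi_{xx}y=0$, vanishes at $x=0$, and is nonpositive for $x>0$ at time $t_*$.
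- **(P2)** By Itô's formula, $\Gamma'=\mathbb E\Phi_{xx}^2$, so $\Gamma'(0)=\chi^2$. Where $\zeta$ is constant, $\Gamma''=\mathbb E[\Phi_{xxx}^2-2\zeta\Phi_{xx}^3]$. For the weights, $\Phi_{xx}\le1$ and $\chi_\xi=1-\int\Gamma_\xi\circ r$.
- **(P3)** Replace $r$ by $\tilde r$, with the same horizon and $\|\tilde r-r\|_1=\varepsilon$. Then $\Phi(0,0)$ changes by $-\frac12\int_0^1dv\int_{r(v)}^{\tilde r(v)}\Gamma+o(\varepsilon)$, and $\chi$ changes by $o(1)$. For the weights, $\Gamma_\xi$ changes uniformly by $O(\varepsilon)$.

By (P3) the gradient of $\psi$ is $\frac12\Gamma_\xi\circ r$. Convexity then gives

$$\psi^*(\Gamma_\xi\circ r)=\frac12\int r\,(\Gamma_\xi\circ r)-\psi(r). \tag{6}$$

For $h\ge0$ and a random variable $y$ with finite second moment, define

$$F(h,y)=\min_{q\in\mathcal Q_1}\Big\{\psi^*(q)+\frac h2\Big(1-\int q\Big)+\alpha\,\mathbb E\,\Phi^\tau_q(0,y)\Big\}. \tag{7}$$

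The minimum is finite, as one sees from (6) with a large constant $r$. Define $F^L$ in the same way with $\Phi^{\tau,L}_q$. Compactness and lower semicontinuity give $F^L\uparrow F$.

**Proposition 2.** *Let $z_i$ be standard Gaussians and $y_a$ copies of $y$, all independent. Then, in mean and in probability,*

$$\frac1N\log\mathbb E_\xi\mathbb E_\tau1_{\|\tau\|_\infty\le L}\exp\Big(\sqrt{\beta/N}\,\xi^\top G\tau+\sqrt h\,z\cdot\xi+\sum_ay_a\tau_a\Big)\to F^L(h,y).$$

This is a version with external fields of the perceptron formula [12]. Appendix A derives it from [9, 10, 18].

Write $F_0=F(0,0)$, and let $\mathcal M$ be the compact set of its minimizers. Every $q\in\mathcal M$ has $D(0)>0$.

**Lemma 3.** *Every $q\in\mathcal M$ solves the saddle point equations*

$$r=\alpha\beta\,\Gamma_\tau(\beta q),\qquad q=\Gamma_\xi\circ r, \tag{8}$$

*where $\Gamma_\xi$ is computed from the path $r$. In particular $\chi_\xi=1-\int q$ and $\beta\Omega_\tau\chi_\xi<1$.*

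*Proof.* Define $r$ by the first equation, and put $\bar q=\Gamma_\xi\circ r$. The gradient of $\alpha\Phi^\tau_q(0,0)$ is $-r/2$, and $\psi^*$ is convex. Minimality therefore gives $\psi^*(\bar q)\ge\psi^*(q)+\frac12\int r(\bar q-q)$. By (6), this says that $r$ attains the supremum defining $\psi^*(q)$.

Since $\Gamma_\tau'$ is bounded below, $q-\bar q$ is a Lipschitz function of $r$ that vanishes at zero. Thus $r+\varepsilon(q-\bar q)\in\mathcal Q$ for small $\varepsilon>0$. Differentiating in this direction gives $\int(q-\bar q)^2\le0$. ∎

## 4. The Bayes optimal setting

We prove Theorem 1(a) by a conditional second moment argument, as in [19].

Let $\mu$ be the law of $\omega=(\hat\xi,\hat\tau)$ conditioned on $\mathcal E$. The conditioning changes the model by $o(1)$ in total variation. Let $\mathbb E_0$ denote expectation over i.i.d. entries of law $P_{\Omega_s}$. Let $\ell_\omega$ be the likelihood of the data relative to that law, and put $\bar\ell=\int\ell_\omega\,d\mu$.

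Draw $\omega'$ from the exact posterior and write $Q=Q(\hat\xi,\hat\xi')$. For any $c>0$, the event $\bar\ell\le e^{-cN}$ has probability at most $e^{-cN}$. Hence

$$\mathbb P(|Q|\ge\varepsilon)\le e^{-cN}+e^{cN}\iint1_{|Q|\ge\varepsilon}\,\mathbb E_0[\ell_\omega\ell_{\omega'}]\,d\mu\,d\mu .$$

By (1), $\mathbb E_0[\ell_\omega\ell_{\omega'}]\le\exp(\hat\beta Q\,\hat\tau\cdot\hat\tau'+o(N))$. Integrating over $\hat\tau$ with the sub-Gaussian bound leaves $\exp(N\alpha\hat\lambda^2Q^2/2+o(N))$. For fixed $\hat\xi'$, (1) also gives $\mathbb P(|Q|\ge t)\le2e^{-(1-o(1))Nt^2/2}$ under the prior of $\hat\xi$.

If $\alpha\hat\lambda^2<1$, the double integral is therefore exponentially small. Taking $c$ small gives $\mathbb EQ^2\to0$. Finally, for any estimator,

$$\mathbb E\,Q(\hat\xi,\xi)^2\le N^{-1}\mathbb E\,\big\|\mathbb E[\hat\xi\hat\xi^\top|\mathcal S]\big\|_{F}\le(\mathbb EQ^2)^{1/2}\to0 .\qquad∎$$

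## 5. The mismatched setting

### 5.1 Susceptibility of the spin glass phase

**Proposition 4.** *Every nonzero $q\in\mathcal M$ satisfies $\alpha\beta^2\chi_\xi^2\chi_\tau^2\ge1$.*

The difficult case is a gap at the origin, where $q$ jumps from zero to a positive value. For either layer, suppose that $\zeta$ is constant on $[0,t_0)$, and define

$$a=\frac{t_0\chi^2}{\Gamma(t_0)},\qquad A=\frac1{t_0\Gamma(t_0)}\int_0^{t_0}\Gamma(t)\,dt .$$

These are the initial slope of $\Gamma$ and the area under it, after rescaling the gap to the unit square.

**Lemma 5.** *If the constant value of $\zeta$ is positive, then*

$$a\ge\frac2\pi,\qquad A\le\min\Big\{\frac13+\frac a6,\ \ \frac27+\frac{3a}{14},\ \ \Big(\frac\pi2-1\Big)a\Big\}.$$

The proof is in Appendix B. The first bound on $A$ comes from convexity of $\Gamma(t)/t$, the property used for binary spins in [15]. The other two bounds are needed because there are two layers.

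*Proof of Proposition 4.* Let $\zeta_0=\inf\{v:q(v)>0\}<1$. For $v>\zeta_0$, (8) gives

$$\alpha\beta^2\,\frac{\Gamma_\xi(r(v))}{r(v)}\,\frac{\Gamma_\tau(\beta q(v))}{\beta q(v)}=1 . \tag{9}$$

If $q(\zeta_0)=0$, let $v\downarrow\zeta_0$ and use $\Gamma'(0)=\chi^2$. The claim then holds with equality.

Otherwise, both layers have $\zeta=\zeta_0$ on an initial interval, of length $t_\xi=r(\zeta_0)$ and $t_\tau=\beta q(\zeta_0)$ respectively. By (8) and (9),

$$K:=t_\xi q(\zeta_0)=t_\xi\Gamma_\xi(t_\xi)=\alpha t_\tau\Gamma_\tau(t_\tau),\qquad a_\xi a_\tau=\alpha\beta^2\chi_\xi^2\chi_\tau^2 .$$

*Step 1: move the jump.* Let $\tilde r=r1_{[\zeta_0+\varepsilon,1)}$ and $\tilde q=\tilde\Gamma_\xi\circ\tilde r$, where $\tilde\Gamma_\xi$ is computed from $\tilde r$. Then $\tilde q=0$ below $\zeta_0+\varepsilon$, and $\tilde q=q+O(\varepsilon)$ uniformly above it. Put $R=\frac12\int_{\zeta_0+\varepsilon}^1r(\tilde q-q)$. By (6) and (P3),

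$$\psi^*(\tilde q)-\psi^*(q)=R+\tfrac12\varepsilon K(A_\xi-1)+o(\varepsilon),$$

$$\alpha\big[\Phi^\tau_{\tilde q}(0,0)-\Phi^\tau_q(0,0)\big]=-R+\tfrac12\varepsilon KA_\tau+o(\varepsilon).$$

Since $q$ is a minimizer, the sum is nonnegative. Thus

$$A_\xi+A_\tau\ge1. \tag{10}$$

If $\zeta_0=0$, then by (P2) both responses are convex on the gap, and $\Gamma_\xi$ is strictly convex. This gives $A_\xi+A_\tau<1$, so $\zeta_0>0$.

*Step 2: apply Lemma 5.* Suppose that $a_\xi a_\tau<1$, and let $a$ be the smaller factor. Then $2/\pi\le a<1$, and the other layer has area less than $\frac13+\frac1{6a}$.

If $a\ge7/9$, the second bound gives

$$A_\xi+A_\tau<\frac{13}{21}+\frac{3a}{14}+\frac1{6a}=1-\frac{(1-a)(9a-7)}{42a}\le1 .$$

If $a\le7/9$, the third bound gives

$$A_\xi+A_\tau<\Big(\frac\pi2-1\Big)a+\frac13+\frac1{6a}.$$

The right side is convex in $a$. It is below $0.96$ at $a=2/\pi$ and below $0.992$ at $a=7/9$. Both cases contradict (10). ∎

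For $q=0$ we have $\beta\chi_\xi\chi_\tau=\lambda$. Therefore

$$\beta\chi_\xi\chi_\tau\ge\min\{\lambda,\alpha^{-1/2}\}\qquad\text{for all }q\in\mathcal M. \tag{11}$$

### 5.2 Transition to the retrieval phase

Let $Y=G+\sqrt{\hat\beta/N}\,\hat\xi\hat\tau^\top$. In $Y$, the entries of $\hat\tau$ are i.i.d. of law $\pi_{\hat\beta,\Omega_{\hat\tau}}$, independent of $\hat\xi$ and $G$. Appendix C proves the following comparisons, in which $o(1)$ tends to zero in probability.

**Lemma 6.** *Fix $C_1<\infty$.*

*(i) Let $\mathcal A$ be a set of positive prior mass, depending only on $\hat\xi$, on which $|\tau|^2\le C_1N$ and $\|\tau\|_\infty\le\varepsilon\sqrt N$, with $\varepsilon\le1$. Under a suitable coupling,*

$$N^{-1}|\log Z_{\mathcal S}(\mathcal A)-\log Z_Y(\mathcal A)|\le C\varepsilon+o(1),$$

*where $C$ does not depend on $\varepsilon$.*

*(ii) $N^{-1}\log Z_G(|\tau|^2\le C_1N)\le F_0+o(1)$.*

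In particular, for fixed $L$,

$$\log Z_{\mathcal S}\ge\log Z_{\mathcal S}^L=\log Z_Y^L+o(N). \tag{12}$$

*Proof of Theorem 1(c).* We show that the full free energy exceeds $F_0$, while uninformative configurations contribute at most $F_0$. The signal is probed by linear fields, as in the Curie–Weiss reduction of [20].

*Step 1: response to small fields.* For $q\in\mathcal M$, let $k_1=\chi_\xi$ and $k_2=\alpha\hat d\chi_\tau$. The hypotheses and (11) give

$$\beta\hat\beta k_1k_2=\alpha\hat\lambda\,\beta\chi_\xi\chi_\tau>1. \tag{13}$$

As $\epsilon=(\epsilon_1,\epsilon_2)\to0$, the minimizers for $F(\epsilon_1^2,\epsilon_2\hat\tau_1)$ accumulate on $\mathcal M$, because the field terms are nonnegative. Taylor expansion of (5) in $x$ then gives

$$F(\epsilon_1^2,\epsilon_2\hat\tau_1)=F_0+\tfrac12\min_{q\in\mathcal M}(k_1\epsilon_1^2+k_2\epsilon_2^2)+o(|\epsilon|^2). \tag{14}$$

Fix a minimizer with the least product $k_1k_2$, and set $\epsilon^*_j=\rho/\sqrt{k_j}$. By the arithmetic-geometric mean inequality, the second term of (14) equals $\rho^2$ at $\epsilon^*$. At every other $\epsilon$, it is bounded above by the quadratic form of the fixed minimizer.

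*Step 2: the signal raises the free energy.* Let $m_1=\hat\xi\cdot\xi/N$ and $m_2=\hat\tau\cdot\tau/N$. Define

$$f_N(\epsilon)=\frac1N\log\mathbb E_\xi\mathbb E_\tau1_{\|\tau\|_\infty\le L}\,e^{\sqrt{\beta/N}\xi^\top G\tau+N(\epsilon_1m_1+\epsilon_2m_2)} .$$

The variables $\hat\xi_i$ and $z_i$ share their first three moments. The fourth derivative of the log-partition function in one field is a cumulant of a $\pm1$ variable, hence bounded. Replacing the fields one at a time, and using Proposition 2 and the Efron–Stein inequality, we get

$$f_N(\epsilon)=F^L(\epsilon_1^2,\epsilon_2\hat\tau_1)+O(\epsilon_1^4)+o(1).$$

The constant in $O(\epsilon_1^4)$ does not depend on $L$.

Fix a small $\eta>0$. Then take $\rho$ small, $L$ large and $N$ large, in that order. Apply Chernoff's bound under the Gibbs measure with fields $\epsilon^*$, shifting one coordinate $\epsilon_j^*$ by $\pm\eta\epsilon_j^*$. By Step 1, each event $\pm(m_j-\sqrt{k_j}\rho)>\eta\sqrt{k_j}\rho$ has mass at most $e^{-N\eta^2\rho^2/4}$, with high probability. So the box

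$$|m_j-\sqrt{k_j}\rho|\le\eta\sqrt{k_j}\rho,\qquad j=1,2,$$

has mass at least $1/2$. On it, $\epsilon^*\cdot m\le2(1+\eta)\rho^2$. The signal term in $Z_Y$ is $N\sqrt{\beta\hat\beta}\,m_1m_2$. Restricting $Z_Y^L$ to the box gives, with high probability,

$$\frac1N\log Z_Y^L\ge F_0+\rho^2\Big[(1-\eta)^2\sqrt{\beta\hat\beta k_1k_2}-1-3\eta\Big].$$

By (13) the bracket is positive for small $\eta$. By (12), there is $c>0$ such that $N^{-1}\log Z_{\mathcal S}\ge F_0+c$ with high probability.

*Step 3: uninformative configurations.* Let $\mathcal N$ be the set of $\xi$ whose overlaps with $\hat\xi$ and with all examples are at most $\varepsilon$ in modulus. Put $x_a=\sqrt{\beta/N}\,s^a\cdot\xi$. With high probability the data matrix has operator norm $O(\sqrt N)$, so $|x|^2=O(N)$ for every $\xi$.

Given $\xi$, the Gibbs law of $\tau_a$ is that of $\Omega_\tau x_a+\sqrt{\Omega_\tau}\,g_a$ plus a term bounded by one. For $\xi\in\mathcal N$, at least half of the conditional mass therefore lies in

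$$\mathcal T=\{|\tau|^2\le C_1N,\ \|\tau\|_\infty\le2\sqrt\beta\,\varepsilon\sqrt N\},$$

with $C_1$ independent of $\varepsilon$. Hence $Z_{\mathcal S}(\mathcal N)\le2Z_{\mathcal S}(|m_1|\le\varepsilon,\ \tau\in\mathcal T)$.

Apply Lemma 6(i) to the last set. On it the signal term is $O(\varepsilon N)$, so Lemma 6(ii) gives

$$N^{-1}\log Z_{\mathcal S}(\mathcal N)\le F_0+C\varepsilon+o(1).$$

If $C\varepsilon<c$, the posterior mass of $\mathcal N$ tends to zero. ∎

*Proof of Theorem 1(d).* Let $\langle\cdot\rangle_a$ be the posterior without example $a$. Since $\Lambda_{\Omega_\tau}\ge0$, the posterior mass of $\{|Q(s^a,\xi)|>\varepsilon\}$ is at most

$$\big\langle e^{\Lambda_{\Omega_\tau}(x_a)}1_{|x_a|>\varepsilon\sqrt{\beta N}}\big\rangle_a .$$

Given $(\hat\xi,\hat\tau)\in\mathcal E$, this measure is independent of $s^a$. For fixed $\xi$, (4) gives $\mathbb P(|x_a|>x)\le Ce^{-(x-C\log N)_+^2/(2\beta)}$. Also $\Lambda_{\Omega_\tau}(x)\le\Omega_\tau x^2/2+|x|$. If $\beta\Omega_\tau<1$, the expected mass is therefore exponentially small. Now sum over $a$. ∎

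*Proof of Theorem 1(b).* The hypotheses imply $\alpha\lambda^2<1$. By (P2) and (5), $\chi_\xi\le1$ and

$$\chi_\tau\le\frac{\Omega_\tau}{1-\beta\Omega_\tau}+\frac{1-\Omega_\tau}{(1-\beta\Omega_\tau)^2}=\frac\lambda\beta .$$

Proposition 4 then forces $\mathcal M=\{0\}$, so $F_0=\alpha\log\mathbb E_\tau e^{\beta\tau^2/2}$. Jensen's inequality and the symmetry of $\hat\xi$ give $\mathbb E\log Z_Y^L\ge\mathbb E\log Z_G^L$. By concentration and (12), letting $L\to\infty$, we get $N^{-1}\log Z_{\mathcal S}\ge F_0-o(1)$.

On the other hand, (4) and the sub-Gaussian bound for $\pi_{\beta,\Omega_\tau}$ give, on $\mathcal E$,

$$\mathbb E\big[Z_{\mathcal S}(|m_1|\ge\varepsilon)\,\big|\,\hat\xi,\hat\tau\big]\le e^{NF_0+o(N)}\,\mathbb E_\xi\big[1_{|m_1|\ge\varepsilon}\,e^{N\alpha\lambda\hat\lambda m_1^2/2}\big].$$

The last factor is exponentially small, by Hoeffding's inequality and $\alpha\lambda\hat\lambda<1$. Markov's inequality finishes the proof. ∎

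### 5.3 The role of the priors

The teacher enters (3) only through $\hat\lambda$. The student's hidden prior sets the temperature of the triple point, through $\lambda=\hat\lambda$. A more Gaussian prior raises that temperature, as predicted in [1]. Below the triple point, neither the prior nor the temperature affects the load at which the SG phase ends.

The comparison with replica symmetry is explicit. Linearizing the equations of [1] around their SG solution gives the line $\alpha\hat\lambda\beta\chi_\xi\chi_\tau=1$, evaluated at a constant solution of (8). Equivalently, $\alpha=\alpha_c/(a_\xi a_\tau)$.

A constant path has $\zeta_0=0$. Convexity of the responses then gives $a_\xi a_\tau<1$, so the RS line lies strictly to the right of $\alpha_c$. For binary hidden units, both factors tend to $2/\pi$ as $T\to0$, and the RS line ends at $(\pi^2/4)\alpha_c\approx2.47\,\alpha_c$. Theorem 1 shows that the student learns throughout the region between the two lines.

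## 6. Conclusions

The triple-point load of [1] is the exact dataset size below which learning is impossible. Above it, cooling a student with binary weights never produces a spin glass. For $T>\Omega_\tau$ the learning threshold is (3). For $T\le\Omega_\tau$, the only possible obstruction to generalization is memorization of an example.

We have not located the boundary between sR and eR for $T\le\Omega_\tau$. The theorem also leaves open continuous student weights, several hidden units, $T=0$ and the critical lines themselves. It concerns the equilibrium posterior and gives no bound on sampling time.

## Appendix A. Derivation of the free energy

Concentration in Proposition 2 follows from the Efron–Stein inequality, so it suffices to treat the mean. Both sides are continuous in $\alpha$, in the law of $y$ and under rounding of the bounded spins $\tau_a$. We may therefore assume that $\alpha$ is rational, that $\tau_a$ takes finitely many values, and that the $y_a$ take finitely many values in fixed rational proportions.

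Absorb the factor $e^{y_a\tau_a+\beta\tau_a^2/2}$ into the prior of $\tau_a$, and group the spins into identical blocks. This gives a vector spin glass in the sense of [10, 18]. Its covariance is the product of the traces of two diagonal blocks of the overlap matrix. The factor $e^{\beta\tau_a^2/2}$ cancels the self-overlap correction used in those papers.

Let $\bar F_N(t;r,r')$ be their enriched free energy, which carries a minus sign, normalized per weight. Here the coupling is $\sqrt{t/N}$, and the cascade fields have covariances $r$ on the weights and $r'$ on the hidden units. The mean we want is $h/2-\bar F_N(\beta;h,0)$. At zero coupling,

$$\bar F_N(0;r,\beta q)=\psi(r)-\alpha\,\mathbb E\Phi_q^{\tau,L}(0,y)+o(1).$$

We use two known results, stated in this normalization.

**(R1)** The limit of $\bar F_N$ exists [10, Theorem 1.1], and is therefore a critical value of the Hamilton–Jacobi functional [18, Theorem 1.2]. In our case this provides $r\in\mathcal Q$ and $q=\Gamma_\xi\circ r$ such that

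$$\lim\bar F_N(\beta;h,0)=\psi(r)-\frac12\int q(r-h)-\alpha\,\mathbb E\Phi_q^{\tau,L}(0,y).$$

**(R2)** Restrict the block spins to a prescribed empirical measure $\nu$, and call the resulting free energy $\bar F^\nu_N$. By [10, Lemma 2.1 and Proposition 3.1], its gradients in $r$ and $r'$ are uniformly bounded elements of $\mathcal Q$. They are Lipschitz in the paths at fixed $N$. Moreover,

$$\Big|\partial_t\bar F_N^\nu-2\int\partial_r\bar F_N^\nu\;\partial_{r'}\bar F_N^\nu\Big|\le C(N\varepsilon)^{-1/3},$$

uniformly in $\nu$ and in $C^1$ paths of slope at least $\varepsilon$. By continuity, the bound extends to paths in $\varepsilon v+\mathcal Q$.

By (R1) and (6), the limit we want equals the functional in (7), with cutoff $L$, at some $q$. It is therefore at least $F^L(h,y)$.

For the opposite bound we use the adaptive interpolation of [21]. Fix $q\in\mathcal Q_1$, put $r'_t=\varepsilon v+(\beta-t)q$, and solve backwards

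$$\dot r_t=-2\,\partial_{r'}\bar F_N^\nu(t;r_t,r'_t),\qquad r_\beta=h+\varepsilon v .$$

The solution exists and stays in $\varepsilon v+\mathcal Q$. By (R2), the time derivative of $\bar F_N^\nu(t;r_t,r_t')-\frac12\int qr_t$ is $O((N\varepsilon)^{-1/3})$. At $t=0$, removing the restriction can only decrease $\bar F_N^\nu$. Hence

$$\bar F_N^\nu(\beta;h,0)\ge\frac h2\int q-\psi^*(q)-\alpha\,\mathbb E\Phi_q^{\tau,L}(0,y)-C\varepsilon-o(1).$$

There are polynomially many $\nu$, so Gaussian concentration gives $\bar F_N=\min_\nu\bar F^\nu_N+o(1)$. Let $N\to\infty$ and $\varepsilon\to0$, and optimize over $q$. ∎

## Appendix B. The response on a gap

We prove Lemma 5. Let $\zeta>0$ be the constant value on the gap. For $0<t\le t_0$, set

$$W(x)=\zeta\Phi(t,\sqrt t\,x),\qquad w=W'.$$

Since $e^{\zeta\Phi}$ solves the backward heat equation, $X=X_t/\sqrt t$ has density $\nu\propto e^{W-x^2/2}$. This density has Gaussian tails; for the hidden layer this follows from $D(0)>0$. By (P1), $w$ is odd, increasing, and concave on $[0,\infty)$. By (P2),

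$$\zeta^2t\Gamma=\mathbb Ew^2,\qquad\zeta^2t^2\Gamma'=\mathbb Ew'^2,\qquad\zeta^2t^3\Gamma''=\mathbb E[w''^2-2w'^3]. \tag{15}$$

### B.1 Two convexity inequalities

We claim that, for $\kappa\in\{0,\frac12\}$,

$$\mathbb E\big[w''^2-2w'^3-(2+\kappa)(w'^2-w^2)\big]\ge0. \tag{16}$$

For $x>0$, define

$$y=x^2,\qquad b=xw,\qquad\theta=1-\frac{xw'}w\in[0,1],\qquad\omega=\frac{x^2w''}w+3\theta .$$

The integrand in (16) equals $w^2x^{-4}J$, where

$$J=(\omega-3\theta)^2-2b(1-\theta)^3-(2+\kappa)\,y\big((1-\theta)^2-y\big).$$

For a function $g$ of $x$, put $\mathcal Dg=xg'-(1+2\theta-b+y)g$. Then

$$(w^2x^{-3}g\,\nu)'=w^2x^{-4}(\mathcal Dg)\,\nu .$$

Thus $\mathbb E[w^2x^{-4}\mathcal Dg]=0$ whenever $g$ is $O(x^2)$ at zero and grows polynomially. From $x\theta'=2\theta+\theta^2-\omega$ and $xb'=(2-\theta)b$ we obtain

$$\mathcal Dy=y(1-2\theta+b-y),\qquad\mathcal D(\theta^2)=-2\theta\omega+(3+b-y)\theta^2,$$

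$$\mathcal D\big(bf(\theta)\big)=b\big[(2\theta+\theta^2-\omega)f'(\theta)+(1-3\theta+b-y)f(\theta)\big].$$

Choose

$$f(\theta)=\kappa\theta-\tfrac32\theta(1-\theta),\qquad g=(2+\kappa)(y-\theta^2)+b\,(2+f(\theta)).$$

Adding the terms and completing the square in $\omega$ gives the identity

$$J+\mathcal Dg=\Big(\omega-(1-\kappa)\theta-\frac{bf'}2\Big)^2+by(\kappa-f)+c_0\theta^2-c_1\theta b+c_2b^2,$$

with

$$c_0=(1-\kappa)(2+\kappa),\quad c_1=\big(\tfrac32-\kappa\big)(2+\kappa)+\tfrac12\theta(1-\theta),\quad c_2=2+f-\tfrac14f'^2 .$$

Here $\kappa-f=(1-\theta)(\kappa+\frac32\theta)\ge0$. The coefficients satisfy:

| $\kappa$ | $c_0$ | $c_1$ | $c_2$ |
|---|---|---|---|
| $0$ | $2$ | $\le\frac{25}8$ | $\frac{23}{16}+\frac34\theta(1-\theta)\ge\frac{23}{16}$ |
| $\frac12$ | $\frac54$ | $\le\frac{21}8$ | $\frac74+\frac12\theta-\frac34\theta^2\ge\frac32$ |

In both rows $c_1^2<4c_0c_2$. Hence $J+\mathcal Dg\ge0$ pointwise, which proves (16).

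By (15), the left side of (16) is $\zeta^2t^{3+\kappa}\big(t^{-\kappa}(\Gamma/t)'\big)'$. So $\Gamma(t)/t$ is a convex function of $t^{1+\kappa}$ and lies below its chord:

$$\frac{\Gamma(ut_0)}{u\,\Gamma(t_0)}\le a+(1-a)u^{1+\kappa},\qquad0<u\le1 .$$

Multiplying by $u$ and integrating gives $A\le\frac a2+\frac{1-a}{3+\kappa}$. These are the first two bounds on $A$.

### B.2 The slope and entropy bounds

Take $t=t_0$, and let $\nu_0$ be the standard Gaussian law. Put

$$I=\mathbb Ew^2,\qquad\delta=\mathbb E[Xw]=\mathbb EX^2-1,\qquad H=\mathrm{KL}(\nu\|\nu_0).$$

Differentiating $e^{\zeta\Phi(0,x)}=\mathbb E\,e^{\zeta\Phi(t_0,x+B_{t_0})}$ twice at zero gives $\delta=\zeta t_0\chi$. Itô's formula gives $2H=\zeta^2\int_0^{t_0}\Gamma$. Thus

$$a=\delta^2/I,\qquad A=2H/I.$$

*The slope.* For $U=\min(|X|,c)$ and $0<c<\infty$,

$$\mathbb E|X|\;\|U\|_2=\big(\mathbb EU+\mathbb E(|X|-c)_+\big)\|U\|_2\le\mathbb EU^2+c\,\mathbb E(|X|-c)_+=\mathbb E[|X|U].$$

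The outer inequality also holds for $c=\infty$. By concavity, $w(|X|)$ is a positive mixture of such variables $U$. Minkowski's inequality therefore gives $\delta\ge\sqrt I\,\mathbb E|X|$. Since $e^W$ increases with $|x|$, we have $\mathbb E|X|\ge\sqrt{2/\pi}$. Hence $a\ge2/\pi$.

*The entropy.* Let $\nu_\mu\propto e^{\mu|x|-x^2/2}$ for $\mu\ge0$. We use the cut criterion of [22] in the following form. Suppose that $\nu'\propto e^{V-x^2/2}$, with $V$ even and convex, has the same second moment as $\nu_\mu$. Then

$$\mathbb E_{\nu'}\varphi(X^2)\le\mathbb E_{\nu_\mu}\varphi(X^2)\qquad\text{for concave }\varphi. \tag{17}$$

Indeed, $V(x)-\mu x$ is convex on $x>0$, so the set $\{\nu'<\nu_\mu\}$ is an interval in $x^2$. Unless the laws agree, equality of the second moments forces both endpoints into $(0,\infty)$. Subtracting from $\varphi$ its chord between these endpoints proves (17).

Choose $\mu$ so that $\nu_\mu$ has second moment $1+\delta$. The function $\varphi(y)=W(\sqrt y)$ is concave, because $w(x)/x$ is nonincreasing. By (17) and the Gibbs variational principle,

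$$H=\mathbb E_\nu W-\log\mathbb E_{\nu_0}e^W\le\mathbb E_{\nu_\mu}W-\log\mathbb E_{\nu_0}e^W\le H_\mu:=\mathrm{KL}(\nu_\mu\|\nu_0).$$

It remains to bound $H_\mu$. Let $e_\mu$ and $\sigma_\mu^2$ be the mean and variance of $|X|$ under $\nu_\mu$. Applying (17) with $\nu'$ Gaussian and $\varphi=\sqrt{\cdot}$ gives $\sigma_\mu^2\le(\frac\pi2-1)e_\mu^2$.

Integration by parts gives $\delta_\mu:=\mathbb E_{\nu_\mu}X^2-1=\mu e_\mu$, so $\delta_\mu'\ge e_\mu$. Consequently

$$H_\mu'=\mu\sigma_\mu^2\le\Big(\frac\pi2-1\Big)\delta_\mu\delta_\mu' .$$

Integrating from $\mu=0$ yields $2H\le(\frac\pi2-1)\delta^2$, which is the third bound on $A$. ∎

## Appendix C. Comparison with Gaussian data

*Proof of Lemma 6(i).* Condition on $(\hat\xi,\hat\tau)\in\mathcal E$. The entries $s_i^a$ are independent and uniformly sub-Gaussian. Their means are $\gamma_{ia}+O(|\gamma_{ia}|^3)$ and their variances are $1+O(\gamma_{ia}^2)$, with $\max|\gamma_{ia}|=O(N^{-1/2}\log^2N)$. The correction to the means changes the exponent by $o(N)$.

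Interpolate between the centered entries and $G$, using approximate integration by parts [23]. Changing one entry by $u$ multiplies Gibbs probabilities by at most $e^{C|u|}$, since $|\tau_a|\le\sqrt N$. The derivative of the expected log-partition function is therefore bounded by

$$C\sum_{i,a}\Big(\frac{\gamma_{ia}^2}N\,\mathbb E\langle\tau_a^2\rangle+N^{-3/2}\,\mathbb E\langle|\tau_a|^3\rangle\Big)\le o(N)+C\varepsilon N .$$

The Efron–Stein inequality bounds both conditional variances by $O(N)$.

Finally, the latent variables $\hat\tau_a$ can be coupled to i.i.d. variables of law $\pi_{\hat\beta,\Omega_{\hat\tau}}$, independent of $\hat\xi$, at Euclidean distance $o(\sqrt N)$. This changes the exponent by $o(N)$. ∎

*Proof of Lemma 6(ii).* For $\Omega_\tau=0$ this is Proposition 2, so let $\Omega_\tau>0$. Below, $o_L(1)$ tends to zero as $L\to\infty$.

Let $\mathcal I=\{a:|\tau_a|>L\}$. Then $|\mathcal I|\le C_1N/L^2$ and $\sum_{\mathcal I}|\tau_a|\le C_1N/L$. Round the coordinates in $\mathcal I$ towards zero, to an integer vector $b$. There are $e^{o_L(1)N}$ possible pairs $(\mathcal I,b)$.

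Since $\|G\|=O(\sqrt N)$ with high probability, rounding changes the exponent by $o_L(1)N$. The prior mass of the cell of $b$ is at most $\exp(-|b|^2/(2\Omega_\tau)+o_L(1)N)$.

For fixed $(\mathcal I,b)$, the log-partition function is $C\sqrt N$-Lipschitz in $G$, with $C$ independent of $L$. By Gaussian concentration, the maximum over all pairs exceeds the maximum of the means by at most $o_L(1)N$.

The columns in $\mathcal I$ act on $\xi$ as an independent Gaussian field of variance $h=\beta|b|^2/N\le\beta C_1$. Drop the constraint on $|\tau|$, and restore $|\mathcal I|$ independent columns with cutoff $L$. By Jensen's inequality this costs at most $o_L(1)N$. Proposition 2 holds uniformly for bounded $h$, by Lipschitz continuity. It bounds the free energy by

$$\sup_{0\le h\le\beta C_1}\Big\{F^L(h,0)-\frac h{2\beta\Omega_\tau}\Big\}+o_L(1).$$

Using any $q\in\mathcal M$ as a trial path in (7) gives $F^L(h,0)\le F_0+\chi_\xi h/2$. By Lemma 3, $\beta\Omega_\tau\chi_\xi<1$, so the supremum is at most $F_0$. Let $L\to\infty$. ∎

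## References

1. G. Manzan, D. Tantari, The effect of priors on learning with Restricted Boltzmann Machines, arXiv:2412.02623.
2. H. Huang, Statistical mechanics of unsupervised feature learning in a restricted Boltzmann machine with binary synapses, J. Stat. Mech. (2017) 053302.
3. A. Barra, G. Genovese, P. Sollich, D. Tantari, Phase transitions in Restricted Boltzmann Machines with generic priors, Phys. Rev. E 96 (2017) 042156.
4. F. Alemanno, L. Camanzi, G. Manzan, D. Tantari, Hopfield model with planted patterns, Appl. Math. Comput. 458 (2023) 128253.
5. R. Thériault, F. Tosello, D. Tantari, Modeling structured data learning with Restricted Boltzmann Machines in the teacher-student setting, arXiv:2410.16150.
6. Y. Xu, F. Krzakala, L. Zdeborová, Learning with Restricted Boltzmann Machines: asymptotics of AMP and GD in high dimensions, arXiv:2505.18046.
7. H. Choo, J. O. Lee, Free energy and fluctuations of generalized bipartite Sherrington-Kirkpatrick models and generalized Hopfield models, arXiv:2610.29055.
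8. H.-B. Chen, V. Issa, High-temperature free energy for non-convex mean-field spin glasses with Mattis interactions, arXiv:2603.12034.
9. H.-B. Chen, V. Issa, J.-C. Mourrat, Free energy of non-convex multi-species spin glasses with centered Ising spins, arXiv:2606.16636.
10. H.-B. Chen, F.-H. Ho, V. Issa, A formula for the free energy of non-convex vector spin glasses, arXiv:2610.18744.
11. A. Ali, J. Boursier, H.-B. Chen, F.-H. Ho, V. Issa, J.-C. Mourrat, Free energy of the Hopfield model, arXiv:2611.03306.
12. OpenAI, The free energy of the Ising random perceptron, preprint (2026), github.com/openai/math.
13. G. Toulouse, On the mean field theory of mixed spin glass-ferromagnetic phases, J. Physique Lett. 41 (1980) L447.
14. P. Lopatto, Full replica symmetry breaking in the Sherrington-Kirkpatrick model, arXiv:2607.11756.
15. Y. R. Pei, Vertical and reentrant ferromagnetic boundaries below the Nishimori point, arXiv:2609.37479.
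16. A. Auffinger, W.-K. Chen, The Parisi formula has a unique minimizer, Comm. Math. Phys. 335 (2015) 1429.
17. A. Jagannath, I. Tobasco, A dynamic programming approach to the Parisi functional, Proc. Amer. Math. Soc. 144 (2016) 3135.
18. H.-B. Chen, J.-C. Mourrat, On the free energy of vector spin glasses with non-convex interactions, arXiv:2311.08980.
19. J. Banks, C. Moore, R. Vershynin, N. Verzelen, J. Xu, Information-theoretic bounds and phase transitions in clustering, sparse PCA, and submatrix localization, IEEE Trans. Inf. Theory 64 (2018) 4872.
20. W.-K. Chen, On the mixed even-spin Sherrington-Kirkpatrick model with ferromagnetic interaction, Ann. Inst. H. Poincaré Probab. Stat. 50 (2014) 63.
21. F. Camilli, P. Contucci, E. Mingione, Interpolation is all you need: mean-field spin-glasses beyond convexity, arXiv:2612.24240.
22. S. Karlin, A. Novikoff, Generalized convex inequalities, Pacific J. Math. 13 (1963) 1251.
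23. P. Carmona, Y. Hu, Universality in Sherrington-Kirkpatrick's spin glass model, Ann. Inst. H. Poincaré Probab. Stat. 42 (2006) 215.
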